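\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\Err}{\mathcal E}
\newcommand{\Ly}{\mathcal L}
\newcommand{\noise}{\mathsf N}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\newcommand{\brho}{\overline\rho}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Uniform-in-time propagation of chaos, and its failure,\\ for nonlinear ensemble Kalman inversion}
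\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a criterion for the mean-field limit of regularized ensemble Kalman inversion to hold uniformly in time when the forward map is nonlinear. The criterion involves a single differential equation, the Gauss--Newton flow with its Jacobian frozen at the minimizer. If this flow is globally exponentially stable, then propagation of chaos holds at the Monte Carlo rate, uniformly over all iterations, for sufficiently concentrated initial laws. Concentration is not needed for nearly linear or scalar monotone maps. If the flow has a second attractor, then uniform-in-time propagation of chaos fails for every initial law. We also exhibit a problem with a quadratic objective for which every finite ensemble converges to the minimizer, while the mean-field dynamics does not.
\end{abstract}

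\section{Introduction}

\subsection{Ensemble Kalman inversion and its mean field limit}

Given a forward map $G\colon\R^d\to\R^k$ and data $y\in\R^k$, consider the objective $\Phi(u)=\frac12|G(u)-y|^2$. For a probability measure $\mu$ on $\R^d$ with mean $m(\mu)$, set
\[
P(\mu)=\Cov_\mu(u),\qquad U(\mu)=\Cov_\mu\bigl(u,G(u)\bigr),\qquad V(\mu)=\Cov_\mu\bigl(G(u)\bigr),\qquad K(\mu)=U(\mu)\bigl(I+V(\mu)\bigr)^{-1}.
\]
\textbf{Ensemble Kalman inversion} (EKI)~\cite{ILS} is the derivative-free method for minimizing $\Phi$ given by
\begin{equation}\label{eq:eki}
X^j_{n+1}=X^j_n+K(\mu^J_n)\bigl(y+\xi^j_n-G(X^j_n)\bigr),\qquad \mu^J_n=\frac1J\sum_{j=1}^J\delta_{X^j_n},\qquad n\ge1.
\end{equation}
Here $J\ge2$, the initial particles $X^j_1$ have law $\brho_1$, the perturbations $\xi^j_n$ are standard Gaussian vectors, and all these variables are independent. The associated mean-field particles, coupled synchronously to~\eqref{eq:eki}, solve
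\begin{equation}\label{eq:mf}
\bX^j_{n+1}=\bX^j_n+K(\brho_n)\bigl(y+\xi^j_n-G(\bX^j_n)\bigr),\qquad \brho_n=\mathrm{Law}(\bX^j_n),\qquad \bX^j_1=X^j_1.
\end{equation}
We write $m_n,P_n,U_n,V_n,K_n$ for the statistics of $\brho_n$, and add a superscript $J$ for those of $\mu^J_n$.

Every initial law in this paper has moments of all orders and an invertible covariance. We always suppose that
\begin{equation}\label{eq:standing}
G\in C^3,\qquad DG,\ D^2G,\ D^3G\ \text{are bounded},\qquad \Lambda G(u)=u\ \text{for some matrix $\Lambda$ and all $u$}.
\end{equation}
The last condition holds for injective linear maps. It also holds for an arbitrary nonlinear model $G_0$ under the Tikhonov regularization of~\cite{CST}, where $G(u)=\sqrt h\,\bigl(\Gamma^{-1/2}G_0(u),\Gamma_0^{-1/2}u\bigr)$, with step size $h$, noise covariance $\Gamma$ and prior covariance~$\Gamma_0$.

As an optimization method, EKI is run with $J$ fixed and $n\to\infty$. Its analysis often begins by letting $J\to\infty$. The question studied here is whether these two limits commute.

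\subsection{Literature review}

\paragraph{Uniform-in-time propagation of chaos for collapsing systems.}
Gerber and Vaes~\cite{GV} obtained the rate $J^{-1/2}$, uniformly in time, for the Cucker--Smale model in the flocking regime. They sum local errors using the stability estimate of~\cite{HKZ} and the exponential decay of the velocity variance. They ask whether a comparable analysis is possible for consensus-based optimization and for EKI. The first method has since been treated in~\cite{GHKV}, and its kinetic version in~\cite{HHK}. See also~\cite{CLP} for synchronization on the sphere, and~\cite{HWY} for the failure of uniform stability in the Cucker--Smale model with noncompact support. For EKI the variance decays only like $1/n$. Moreover, the gain is itself a covariance, so the restoring force vanishes along with the fluctuations.

\paragraph{Mean-field limits for ensemble Kalman methods.}
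The mean-field viewpoint is surveyed in~\cite{CRS}. For a fixed number of steps, the Monte Carlo rate for the ensemble Kalman filter goes back to~\cite{LMT}. The closest result to ours is that of Ding and Li~\cite{DL}, who prove the mean-field limit of continuous-time EKI on a bounded time interval for weakly nonlinear maps. Vaes~\cite{Vaes} obtains the sharp finite-time rate for the ensemble Langevin sampler by localizing with stopping times, a device that we also use. Uniform-in-time estimates are known for filters with linear observations and a noisy signal; see for instance~\cite{DT,DH}. We know of no earlier uniform-in-time result, positive or negative, for nonlinear EKI.

\paragraph{Long-time behaviour at fixed ensemble size.}
Ensemble collapse and convergence for linear problems are studied in~\cite{SS,BSWW}. For nonlinear problems, \cite{CT,Weissmann} use the fact that a small ensemble performs an approximate preconditioned gradient descent. We use this idea too, but for an infinite ensemble a small variance does not rule out distant particles. Outliers have been observed numerically in deterministic ensemble filters~\cite{LH}. To follow them, we use the comparison with a limiting differential equation that is standard in stochastic approximation~\cite{Benaim}.

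\subsection{Contribution and organization of the paper}

We answer the question of~\cite{GV} for the iteration~\eqref{eq:eki}, and the answer depends on $G$. The positive results are Theorem~\ref{thm:chaos} and Proposition~\ref{prop:regular}, the criterion is Theorem~\ref{thm:criterion}, and the strongest form of failure is Theorem~\ref{thm:scalar}. They are stated in Section~\ref{sec:main}. Section~\ref{sec:aux} collects auxiliary results, from which the main results are deduced in Sections~\ref{sec:chaos}--\ref{sec:scalar}. The auxiliary results are proved in Section~\ref{sec:auxproofs}, and Section~\ref{sec:example} works out an example.

\section{Main results}\label{sec:main}

\paragraph{Preliminaries.}
We write $|\cdot|$ for Euclidean and operator norms, $|\cdot|_F$ for the Frobenius norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Since $U=\Lambda V$ and $P=\Lambda V\Lambda^T$, the matrix $V$ determines all the covariances used by the algorithm. It is of size $O(1/n)$, so we measure the error in the statistics by
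\[
\Err^J_n=|m^J_n-m_n|+n\,|V^J_n-V_n|.
\]
We are interested in two mutually exclusive behaviours. The first is \emph{uniform-in-time propagation of chaos at the Monte Carlo rate}:
\begin{equation}\label{eq:MC}
\exists C\quad\forall J\ge2,\qquad \E\Bigl[1\wedge\sup_{n\ge1}|X^1_n-\bX^1_n|^2\Bigr]+\sup_{n\ge1}\E\Bigl[1\wedge(\Err^J_n)^2\Bigr]\le\frac CJ .
\end{equation}
This rate is optimal, by the central limit theorem for $m^J_1$. The second is \emph{failure}, in the sense that the error does not tend to zero at all:
\begin{equation}\label{eq:fail}
\inf_{J\ge2}\ \limsup_{n\to\infty}\ \E\bigl[1\wedge\Err^J_n\bigr]>0.
\end{equation}

Throughout, $u_*$ is a local minimizer of $\Phi$ with positive definite Hessian. A \emph{basin} of $u_*$ is a connected component of a set $\{\Phi<\Phi_0\}$ that contains $u_*$ and has no other critical point in its closure. Basins are bounded, because $\Phi$ grows quadratically by~\eqref{eq:standing}. Some statements use the following global hypothesis, which holds for all strongly convex objectives with bounded Hessian. Under it, every point lies in a basin of $u_*$.

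\begin{assumption}\label{ass:global}
The Hessian of $\Phi$ is bounded, and $|\nabla\Phi(u)|\ge c|u-u_*|$ for some $c>0$ and all $u$.
\end{assumption}

Let $H=DG(u_*)$ and $H^+=(H^TH)^{-1}H^T$. The \emph{chord flow} $(\varphi_s)$ is the flow on $\R^d$ of
\begin{equation}\label{eq:chord}
\frac{\mathrm de}{\mathrm ds}=-f(e),\qquad f(e)=H^+\bigl(G(u_*+e)-G(u_*)\bigr).
\end{equation}
Since $Df(0)=I$, the origin is always locally stable. We call the flow \emph{globally stable} if $|\varphi_s(e)|\le C\exp(-cs)|e|$ for some $C,c>0$, all $e$ and all $s\ge0$. A sufficient condition is
\[
\bigl\langle He,\,G(u_*+e)-G(u_*)\bigr\rangle\ge c|e|^2\qquad\text{for all }e,
\]
which is a one-sided relative of the tangential cone condition of~\cite{HNS}.

A \emph{trap} is a nonempty open set $\mathcal O$ with $0\notin\overline{\mathcal O}$ such that, for some $s,r>0$ and every $e\in\mathcal O$, the open ball of radius $r|e|$ around $\varphi_s(e)$ lies in $\mathcal O$. Any other asymptotically stable equilibrium or cycle gives a trap. When $d=1$, the flow is globally stable if $\inf_{e\ne0}f(e)/e>0$. If instead $f(\hat e)/\hat e<0$ for some $\hat e$, then the half-line beyond $\hat e$ is a trap.

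Finally, we say that the mean-field law \emph{collapses regularly} if
\begin{equation}\label{eq:regular}
\sup_{n\ge1}\sqrt n\,\|\bX^1_n-m_n\|_p<\infty\qquad\text{for all }p<\infty.
\end{equation}
Our first result requires no convexity, and its hypotheses concern the mean-field dynamics only.

\begin{theorem}[Uniform-in-time propagation of chaos, with a rate]\label{thm:chaos}
If the mean-field law collapses regularly and $m_n\to u_*$, then~\eqref{eq:MC} holds.
\end{theorem}

\begin{proposition}[Conditions for regular collapse]\label{prop:regular}
The mean-field law collapses regularly in each of the following cases.
\begin{enumerate}[(i)]
\item The chord flow is globally stable and $\brho_1=\mathrm{Law}(u_0+\varepsilon\chi)$. Here $u_0$ lies in a basin of $u_*$, the vector $\chi$ is centred, and $\varepsilon>0$ is small enough in terms of $G$, $y$, $u_0$ and the law of $\chi$.
\item There is a matrix $H_0$ such that $|(DG(u)-H_0)v|\le\frac1{6\sqrt d}|H_0v|$ for all $u,v$, and $\brho_1$ is arbitrary.
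\item We have $d=1$ and $\inf_{u,v}G'(u)\cdot G'(v)>0$, and $\brho_1$ is arbitrary.
\end{enumerate}
In case~(i), and under Assumption~\ref{ass:global} in the other two cases, we also have $m_n\to u_*$, and therefore~\eqref{eq:MC}.
\end{proposition}

Case~(iii) contains $G(u)=(g(u),u)$ for every monotone $g$ compatible with~\eqref{eq:standing}. In case~(i), a global condition on $G$ is imposed although the ensemble may start arbitrarily close to $u_*$. The next result shows that such a condition is unavoidable.

\begin{theorem}[The chord flow criterion]\label{thm:criterion}
Let Assumption~\ref{ass:global} hold.
\begin{enumerate}[(a)]
\item If the chord flow is globally stable, then for every initial law either~\eqref{eq:MC} or~\eqref{eq:fail} holds. The first alternative holds for $\brho_1=\mathrm{Law}(u_0+\varepsilon\chi)$, for any $u_0\in\R^d$, any centred $\chi$ and all small enough $\varepsilon$.
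\item If the chord flow has a trap, then~\eqref{eq:fail} holds for every initial law.
\end{enumerate}
\end{theorem}

For scalar problems, we show that the failure affects the output of the algorithm itself, without any rescaling.

\begin{theorem}[The mean-field dynamics misses the minimizer]\label{thm:scalar}
Let $d=1$, $G(u)=(g(u),u)\in\R^2$ and $y=(y_1,y_2)$. Suppose that Assumption~\ref{ass:global} holds, that $g(u_*)\ne y_1$, and that
\begin{equation}\label{eq:obtuse}
1+g'(u_*)\,\frac{g(u)-g(u_*)}{u-u_*}<0\qquad\text{for some }u\ne u_*.
\end{equation}
Then the following holds for every initial law.
\begin{enumerate}[(a)]
\item For every $J\ge2$, all particles of~\eqref{eq:eki} converge to $u_*$, almost surely on the event that the initial particles are not all equal.
\item The mean-field variance $P_n$ tends to zero, but $m_n$ does not converge to $u_*$.
\end{enumerate}
In particular, $\inf_{J\ge2}\limsup_{n\to\infty}\E\bigl[1\wedge|X^1_n-\bX^1_n|\bigr]>0$.
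\end{theorem}

\begin{remark}[Mechanism of the failure]
A fraction $1/n$ of the mass, placed at distance of order one from the mean, contributes as much to the covariances as all the remaining mass. A finite ensemble has no such fraction once $n\gg J$. The mean-field law has full support, and so it charges every trap. If its gain were asymptotic to $H^+/n$, some mass would stay in the trap forever, which is incompatible with $P_n\to0$.
\end{remark}

\begin{remark}[Scope of the results]
We do not treat chord flows that are neither globally stable nor have a trap. For $d=1$ this can only happen if $\inf f(e)/e=0$. For a globally stable flow and a widely spread initial law, we identify which alternative occurs in Theorem~\ref{thm:criterion}(a) only in cases~(ii) and~(iii) of Proposition~\ref{prop:regular}. The constants may depend on the dimension.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

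The first four lemmas concern one mean-field particle, whose index we drop. Let $e_n=\bX_n-m_n$ and $H_n=DG(m_n)$. The linear regression of $G(\bX_n)$ on $\bX_n$ has slope, residual and residual covariance
\[
A_n=U_n^TP_n^{-1},\qquad r_n=G(\bX_n)-\E G(\bX_n)-A_ne_n,\qquad R_n=\Cov(r_n).
\]
We measure the nonlinearity seen by a measure $\mu$ through
\[
\mathcal D(\mu)=\tr\Cov_\mu\bigl(G(u)-DG(m(\mu))u\bigr),\qquad \ell_n=n\,\mathcal D(\brho_n).
\]
Taylor's formula and the identity $\E[r_ne_n^T]=0$ give
\begin{equation}\label{eq:defect}
\mathcal D(\mu)\le C\int|u-m(\mu)|^4\,\mu(\mathrm du),\qquad \frac{\ell_n}n=\bigl|(A_n-H_n)P_n^{1/2}\bigr|_F^2+\tr R_n.
\end{equation}
The iteration is autonomous, so we may start the clock at any $n_0\ge1$. In Lemmas~\ref{lem:info}--\ref{lem:chord}, the constants depend on $n_0$ and on the initial law only through a number $c_0>0$ such that $c_0I\le n_0P_{n_0}\le c_0^{-1}I$. The only exception is~\eqref{eq:rate}. We set $\lambda=|\Lambda|_F^{-2}$.

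\begin{lemma}[Information form]\label{lem:info}
For all $n$, the matrix $P_n$ is invertible, $K_n$ has rank $d$, and $|P_n|+|U_n|+|V_n|+|K_n|\le C/n$. Moreover,
\begin{gather}
P_{n+1}=P_n-U_nK_n^T,\qquad P_{n+1}^{-1}=P_n^{-1}+A_n^T(I+R_n)^{-1}A_n,\label{eq:precision}\\
P_{n+1}^{-1}e_{n+1}=P_n^{-1}e_n+A_n^T(I+R_n)^{-1}(\xi_n-r_n).\label{eq:infoparticle}
\end{gather}
\end{lemma}

\begin{lemma}[Gauss--Newton regime]\label{lem:GN}
Let $\theta_n=\sqrt{\ell_n}+1/n$ and $\phi_n=\Phi(m_n)-\Phi(u_*)$.
\begin{enumerate}[(a)]
\item If $\ell_i\le1/4$ for $n_0\le i\le n$, then $|P_n^{-1}|\le Cn$ and
\begin{equation}\label{eq:GN}
A_n=H_n+O(\theta_n),\qquad P_{n+1}^{-1}=P_n^{-1}+H_n^TH_n+O(\theta_n),\qquad nK_n=nP_nH_n^T+O(\theta_n).
\end{equation}
Suppose also that $m_n$ lies in a given basin of $u_*$, or that Assumption~\ref{ass:global} holds. There is $c\in(0,1)$ such that, if $\theta_n\le c$,
\begin{equation}\label{eq:descent}
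\phi_{n+1}\le\Bigl(1-\frac cn\Bigr)\phi_n+\frac Cn\theta_n^2.
\end{equation}
\item Suppose that $\ell_n\to0$, and that either $m_n$ eventually stays in a basin of $u_*$ or Assumption~\ref{ass:global} holds. Then $m_n\to u_*$ and $nK_n\to H^+$.
\item Regular collapse implies $\ell_n\to0$. If in addition $m_n\to u_*$, then for some $\kappa_0\in(0,1/2]$,
\begin{equation}\label{eq:rate}
|m_n-u_*|+\bigl|nP_n-(H^TH)^{-1}\bigr|\le Cn^{-\kappa_0}.
\end{equation}
\end{enumerate}
\end{lemma}

Subtracting the mean in~\eqref{eq:mf} gives
\begin{equation}\label{eq:dev}
e_{n+1}=e_n-K_n\bigl(G(m_n+e_n)-G(m_n)\bigr)+\zeta_n,\qquad \zeta_n=K_n\bigl(\xi_n+\E G(\bX_n)-G(m_n)\bigr).
\end{equation}
Let $W_n=\sup_{i\ge n}|\zeta_n+\dots+\zeta_i|$, which is independent of $e_n$, and let $\delta_n=|m_n-u_*|+|nK_n-H^+|+1/n$.

\begin{lemma}[Comparison with the chord flow]\label{lem:chord}
It holds that $\|W_n\|_p\le C_pn^{-1/2}$ for all $p$.
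\begin{enumerate}[(a)]
\item If $n\le n'\le Tn$, then $|e_{n'}|\le C_T(|e_n|+W_n)$. If also $\delta_i\le\delta\le1$ for $n\le i<n'$, then
\[
\bigl|e_{n'}-\varphi_{\log(n'/n)}(e_n)\bigr|\le C_T\bigl(\delta|e_n|+W_n\bigr).
\]
\item If the chord flow is globally stable, there are $\delta_*>0$ and $\beta\in(0,1/2)$ such that, whenever $\delta_i\le\delta_*$ for $n\le i<n'$,
\[
\|e_{n'}\|_p\le C_p\bigl(\|e_n\|_p+n^{-1/2}\bigr)(n/n')^\beta\qquad\text{for all }p.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Self-improvement of the collapse rate]\label{lem:improve}
Let $\beta\in(0,1/2)$. If $\|e_n\|_p\le C_pn^{-\beta}$ for all $p$ at some time $n$, then $\ell_n\le Cn^{-\beta}$, where $C$ depends only on $G$, $c_0$, $\beta$ and the $C_p$. If this hypothesis holds at all times, then the collapse is regular.
\end{lemma}

We turn to the particle system. Let $\F_n$ be generated by the initial particles and the $\xi^j_i$ with $i<n$. For an $\F_n$-measurable $s_n$, the symbol $\noise(s_n)$ denotes an $\F_{n+1}$-measurable variable $M_n$ such that $\E[M_n|\F_n]=0$ and $\E[|M_n|^p|\F_n]\le C_ps_n^p$ for all $p$, with $C_p$ independent of $n$ and $J$.

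\begin{lemma}[Collapse of finite ensembles]\label{lem:finite}
Let $v_n=\tr P^J_n$. Then $|U^J_n|+|V^J_n|+|K^J_n|\le Cv_n$ and
\begin{equation}\label{eq:supermart}
\E[v_{n+1}|\F_n]\le\frac{v_n}{1+\lambda v_n},\qquad \E v_{n+1}\le\frac1{\lambda n}.
\end{equation}
When $P^J_n$ is invertible,
\begin{equation}\label{eq:covJ}
P^J_{n+1}=P^J_n-U^J_n(K^J_n)^T-\frac1JK^J_n(K^J_n)^T+(P^J_n)^{1/2}\,\noise\Bigl(\sqrt{v_n(1+v_n)/J}\Bigr)\,(P^J_n)^{1/2}.
\end{equation}
\end{lemma}

\begin{lemma}[Stable linear recursions]\label{lem:linear}
Let $p\ge2$.
\begin{enumerate}[(a)]
\item If $x,M$ take values in a Hilbert space and $\E[M|x]=0$, then $\|x+M\|_p^2\le\|x\|_p^2+C_p\|M\|_p^2$.
\item Let $L\ge\gamma I$ be symmetric with $\gamma>0$, let $\alpha>-\gamma$, and let $\tau$ be a stopping time. Suppose that, for $n<N$,
\[
x_{n+1}=(I-L/n)x_n+h_n/n+M_n/\sqrt n\qquad\text{on }\{\tau>n\},
\]
where the $M_n\one_{\tau>n}$ are martingale differences. If $\|x_1\|_p\le\varepsilon$ and $\|h_n\one_{\tau>n}\|_p+\|M_n\one_{\tau>n}\|_p\le\varepsilon n^\alpha$, then $\|x_n\one_{\tau\ge n}\|_p\le C\varepsilon n^\alpha$ for $n\le N$, with $C=C(p,L,\alpha)$.
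\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:chaos}: Uniform-in-time propagation of chaos}\label{sec:chaos}

We first describe the strategy. On the time scale $\log n$, the errors in the mean, in the rescaled covariance and in the rescaled particles solve a triangular linear system with stable diagonal blocks. Up to a time $N$ that is polynomial in $J$, the remaining feedback terms are smaller by a power of $n$. A crude polynomial bound can therefore be improved to a uniform one in finitely many steps. After time $N$ the ensemble is so small that we can abandon the coupling and use two Lyapunov functions.

The iteration commutes with invertible linear changes of the variable $u$, so we assume that $H^TH=I$. Let $Q=\nabla^2\Phi(u_*)$ and take $\kappa_0$ from~\eqref{eq:rate}. Fix an integer $M\ge\max\{12,1/\kappa_0\}$ and set
\[
N=J^M,\qquad \kappa=\min\Bigl\{\kappa_0,\ \frac1{4M},\ \frac{\lambda_{\min}(Q)}2\Bigr\}.
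\]
It suffices to consider large $J$. Constants do not depend on $J$ or $n$. We write $\langle\cdot\rangle$ for the average over $j$, and $|B|_J=\langle|B|^2\rangle^{1/2}$.

\subsection{Equations for the errors}

Introduce
\[
Y^j_n=\sqrt n\,(X^j_n-m^J_n),\quad \bY^j_n=\sqrt n\,(\bX^j_n-m_n),\quad a_n=m^J_n-m_n,\quad B^j_n=Y^j_n-\bY^j_n,\quad D_n=n(P^J_n-P_n),
\]
so that $X^j_n-\bX^j_n=a_n+n^{-1/2}B^j_n$. Define $\omega_n$ by
\[
G(m+z/\sqrt n)=G(m)+n^{-1/2}DG(m)z+n^{-1}\omega_n(m,z).
\]
By~\eqref{eq:standing},
\begin{equation}\label{eq:omega}
|\omega_n|+|\partial_m\omega_n|\le C|z|^2,\qquad |\partial_z\omega_n|\le C\bigl(|z|\wedge\sqrt n\bigr).
\end{equation}
If $\mu$ is the law of $m+z/\sqrt n$ with $z$ centred, and $[\cdot]$ denotes the corresponding average, then
\begin{equation}\label{eq:stats}
\begin{aligned}
{}[G]&=G(m)+n^{-1}[\omega_n],& nP(\mu)&=[zz^T],\\
nU(\mu)&=nP(\mu)DG(m)^T+n^{-1/2}[z\omega_n^T],\qquad& nV(\mu)&=\Cov\bigl(DG(m)z+n^{-1/2}\omega_n\bigr).
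\end{aligned}
\end{equation}
These quantities are determined by $m$ and by the average of $F_n(m,z)=(zz^T,\omega_n,z\omega_n^T,\omega_n\omega_n^T)$. The relevant sampling error is
\[
S_n=\bigl|\langle F_n(m_n,\bY_n)\rangle-\E F_n(m_n,\bY^1_n)\bigr|+\bigl|\langle|\bY_n|^8\rangle-\E|\bY^1_n|^8\bigr|.
\]
The $\bY^j_n$ are independent in $j$ and have uniformly bounded moments, so $\|S_n\|_p\le C_pJ^{-1/2}$ by Lemma~\ref{lem:linear}(a). Let
\[
Z_n=|a_n|+|B_n|_J+S_n,\qquad \tau=\inf\Bigl\{n:\ |a_n|+\max_j|B^j_n|+S_n>J^{-1/4}\Bigr\}.
\]
In the rest of this subsection, $n\le N$ and $n<\tau$. In particular $Z_n\le J^{-1/4}\le n^{-\kappa}$.

For $|z'-z|\le1$, the bounds~\eqref{eq:omega} give
\[
|F_n(m',z')-F_n(m,z)|\le C(1+|z|^4)\bigl(|m'-m|+|z'-z|\bigr).
\]
Since $\langle|\bY_n|^8\rangle\le C$, the Cauchy--Schwarz inequality shows that $\langle F_n(m^J_n,Y_n)\rangle-\E F_n(m_n,\bY^1_n)=O(Z_n)$. Inserting this and~\eqref{eq:rate} in~\eqref{eq:stats}, we obtain
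\begin{gather}
|D_n|+\Err^J_n\le CZ_n,\qquad \langle G(X_n)\rangle-\E G(\bX^1_n)=Ha_n+O(n^{-\kappa}Z_n),\label{eq:exp1}\\
n(U^J_n-U_n)=D_nH^T+\bigl(D^2G(u_*)a_n\bigr)^T+O(n^{-\kappa}Z_n).\label{eq:exp2}
\end{gather}
Here $D^2G(u_*)a$ is the derivative of $DG$ in the direction $a$. Let $\Delta_n=K^J_n-K_n$. Since $V_n$ and $V_n^J$ are $O(1/n)$ and differ by $O(Z_n/n)$, the expansion~\eqref{eq:exp2} also holds for $n\Delta_n$. Each of the matrices $nU_n$, $nK_n$, $nU^J_n$, $nK^J_n$ equals $H^T+O(n^{-\kappa})$.

\paragraph{The mean.}
We have
\[
a_{n+1}=a_n+\Delta_n\bigl(y-\E G(\bX^1_n)\bigr)-K^J_n\bigl(\langle G(X_n)\rangle-\E G(\bX^1_n)\bigr)+K^J_n\langle\xi_n\rangle.
\]
Let $r_*=y-G(u_*)$. Then $y-\E G(\bX^1_n)=r_*+O(n^{-\kappa})$. Criticality of $u_*$ means $H^Tr_*=0$, and $(D^2G(u_*)a)^Tr_*=(I-Q)a$. The leading term containing $D_n$ therefore cancels, and
\begin{equation}\label{eq:a}
a_{n+1}=\Bigl(I-\frac Qn\Bigr)a_n+\frac1nO(n^{-\kappa}Z_n)+\frac1{\sqrt n}\noise\bigl((nJ)^{-1/2}\bigr).
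\end{equation}

\paragraph{The covariance.}
By~\eqref{eq:exp2} and $H^TH=I$,
\[
n^2\bigl(U^J_n(K^J_n)^T-U_nK_n^T\bigr)=n(U^J_n-U_n)(nK^J_n)^T+nU_n(n\Delta_n)^T=2D_n+O\bigl(|a_n|+n^{-\kappa}Z_n\bigr).
\]
For large $J$ the matrix $P^J_n$ is invertible, since $nP_n\ge cI$ and $|D_n|\le CJ^{-1/4}$. Subtracting~\eqref{eq:precision} from~\eqref{eq:covJ} and multiplying by $n+1$ gives
\begin{equation}\label{eq:D}
D_{n+1}=\Bigl(1-\frac1n\Bigr)D_n+\frac1nO\bigl(|a_n|+n^{-\kappa}Z_n+J^{-1}\bigr)+\frac1{\sqrt n}\noise\bigl(J^{-1/2}\bigr).
\end{equation}

\paragraph{The particles.}
Put $g^j=\sqrt n\,(G(X^j_n)-\langle G(X_n)\rangle)$ and $\bar g^j=\sqrt n\,(G(\bX^j_n)-\E G(\bX^j_n))$. Then
\[
B^j_{n+1}=\sqrt{1+1/n}\,\Bigl(B^j_n-K^J_n(g^j-\bar g^j)-\Delta_n\bar g^j+\sqrt n\,\Delta_n\xi^j_n-\sqrt n\,K^J_n\langle\xi_n\rangle\Bigr).
\]
Let $w^j_n=1+|\bY^j_n|^2$. From the definition of $\omega_n$ and~\eqref{eq:omega}, we have $|\bar g^j|\le Cw^j_n$ and
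\[
g^j-\bar g^j=HB^j_n+O\Bigl(\bigl(1\wedge n^{-\kappa}w^j_n\bigr)|B^j_n|+w^j_n|a_n|+n^{-\kappa}Z_n\Bigr).
\]
With $\widetilde Z_n=|a_n|+|D_n|+n^{-\kappa}Z_n+J^{-1/2}$ we have $n|\Delta_n|\le C\widetilde Z_n$, and hence
\begin{equation}\label{eq:B}
B^j_{n+1}=\Bigl(1-\frac1{2n}\Bigr)B^j_n+\frac1nO\Bigl(\bigl(1\wedge n^{-\kappa}w^j_n\bigr)|B^j_n|+w^j_n\widetilde Z_n\Bigr)+\frac1{\sqrt n}\noise(\widetilde Z_n).
\end{equation}

\subsection{Times up to $N$}

For $p\ge2$ and $\alpha\ge0$, let $\mathcal H(p,\alpha)$ be the statement that, for some constant $C$,
\[
\bigl\|(|a_n|+|B^1_n|)\one_{\tau\ge n}\bigr\|_p\le CJ^{-1/2}n^\alpha\qquad\text{for all }n\le N.
\]
By exchangeability and Jensen's inequality, it implies the same bound for $Z_n\one_{\tau\ge n}$. At the initial time $B^j_1=-a_1$, and $\|a_1\|_p+\|D_1\|_p\le C_pJ^{-1/2}$.

\paragraph{Step 1. A polynomial bound.}
Regard $z_n=(a_n,B_n)$ as a vector with Hilbert norm $(|a_n|^2+|B_n|_J^2)^{1/2}$. Before $\tau$, we have $|w_n|_J\le C$ and $\widetilde Z_n\le C(Z_n+J^{-1/2})$. Thus~\eqref{eq:a} and~\eqref{eq:B} give
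\[
z_{n+1}=z_n+\frac1nO\bigl(Z_n+J^{-1/2}\bigr)+\frac1{\sqrt n}\noise\bigl(Z_n+J^{-1/2}\bigr),
\]
where the middle term is $\F_n$-measurable. By Lemma~\ref{lem:linear}(a), the sequence $x_n=\|z_n\one_{\tau\ge n}\|_{2p}^2+1/J$ satisfies $x_{n+1}\le(1+C_p/n)x_n$. Hence $\|Z_n\one_{\tau\ge n}\|_{2p}\le CJ^{-1/2}n^{C_p}$. Next, \eqref{eq:B} and H\"older's inequality give
\[
\|B^1_{n+1}\one_{\tau>n}\|_p\le(1+C/n)\|B^1_n\one_{\tau\ge n}\|_p+C\|\widetilde Z_n\one_{\tau>n}\|_{2p}.
\]
Therefore, for each $p$, the statement $\mathcal H(p,\alpha)$ holds for some $\alpha$.

\paragraph{Step 2. Lowering the exponent.}
Assume $\mathcal H(p,\alpha)$, and let $\alpha'=\max\{\alpha-\kappa,0\}$ and $2\le p'<p$. We apply Lemma~\ref{lem:linear}(b) three times. Applied to~\eqref{eq:a}, it gives $\|a_n\one_{\tau\ge n}\|_p\le CJ^{-1/2}n^{\alpha'}$. Applied to~\eqref{eq:D}, it then gives the same bound for $D_n$, and so for $\widetilde Z_n$. Finally we apply it to~\eqref{eq:B} in $L^{p'}$, using H\"older's inequality and the uniform bounds on all moments of $w^1_n$. This proves $\mathcal H(p',\alpha')$.

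The loss $p-p'$ may be taken arbitrarily small. Starting from Step~1 with exponent $p+1$, finitely many repetitions yield $\mathcal H(p,0)$, for every $p$. One more application of the lemma to~\eqref{eq:a}, with $\alpha=-\kappa$, gives
\begin{equation}\label{eq:phase1}
\|Z_n\one_{\tau\ge n}\|_p\le C_pJ^{-1/2},\qquad \bigl\|(X^1_n-\bX^1_n)\one_{\tau\ge n}\bigr\|_p\le C_pJ^{-1/2}n^{-\kappa},\qquad n\le N.
\end{equation}

\paragraph{Step 3. Removing the stopping time.}
By $\mathcal H(p,0)$, Markov's inequality and a union bound over $n$ and $j$,
\[
\Prob(\tau\le N)\le C_pNJ^{1-p/4}\le C/J
\]
for $p$ large. Summing the $p$-th powers of the second bound in~\eqref{eq:phase1} with $p>1/\kappa$, and using~\eqref{eq:exp1}, we conclude that
\begin{equation}\label{eq:early}
\E\Bigl[1\wedge\max_{n\le N}|X^1_n-\bX^1_n|^2\Bigr]+\max_{n\le N}\E\bigl[1\wedge(\Err^J_n)^2\bigr]\le\frac CJ.
\end{equation}

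\subsection{Times after $N$}

We work conditionally on $\F_N$, on the event $\{\tau>N\}$. There $v_N\le C/N$. By~\eqref{eq:rate}, \eqref{eq:exp1} and~\eqref{eq:phase1},
\begin{equation}\label{eq:eta}
\eta:=|m^J_N-u_*|+|NP^J_N-I|+J^{-1/2}\qquad\text{satisfies}\qquad \eta\le CJ^{-1/4},\qquad \E[\eta^2\one_{\tau>N}]\le C/J.
\end{equation}
Using a cutoff, choose a $C^2$ function $\Psi$ with bounded Hessian that equals $\Phi-\Phi(u_*)$ near $u_*$ and is everywhere comparable to $|u-u_*|^2$. Choose $C_1$, depending only on $\Psi$, such that $\Psi(u)\le\Psi(m^J_N)+1/J$ implies $|u-u_*|\le C_1\eta$. Define $\Theta_n$ by
\[
P^J_{n+1}=(P^J_n)^{1/2}(I+\Theta_n)(P^J_n)^{1/2}.
\]
Let $\sigma$ be the first $n\ge N$ at which one of the following occurs:
\[
v_n>J^{-2};\qquad n>N\text{ and }|\Theta_{n-1}|>1/2;\qquad |m^J_n-u_*|>C_1\eta.
\]
For $N\le n<\sigma$, the matrix $P^J_n$ is invertible and every particle is within $\sqrt{Jv_n}\le\eta$ of $m^J_n$. The map $u\mapsto G(u)-Hu$ is thus $C\eta$-Lipschitz on a ball containing the ensemble. For every measure $\mu$ and function $\psi$, the Cauchy--Schwarz inequality gives
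\begin{equation}\label{eq:CS}
\bigl|P(\mu)^{-1/2}\Cov_\mu(u,\psi)\bigr|\le\bigl(\tr\Cov_\mu(\psi)\bigr)^{1/2}\le\mathrm{Lip}(\psi)\sqrt{\tr P(\mu)}.
\end{equation}
It follows that $(P^J_n)^{-1/2}U^J_n$ and $(P^J_n)^{-1/2}K^J_n$ both equal $(P^J_n)^{1/2}H^T+O(\eta\sqrt{v_n})$. Together with~\eqref{eq:covJ}, this yields
\begin{equation}\label{eq:Theta}
\Theta_n=-P^J_n+O(\eta v_n)+\noise\bigl(\sqrt{v_n/J}\bigr),\qquad V^J_n=HP^J_nH^T+O(\eta v_n).
\end{equation}

\paragraph{Step 4. The ensemble stays near $u_*$.}
By~\eqref{eq:supermart} and concavity, $\E[\sqrt{v_{n+1}}|\F_n]\le\sqrt{v_n}-cv_n^{3/2}$ for $n<\sigma$. Hence
\begin{equation}\label{eq:sumv}
\E\Bigl[\sum_{N\le n<\sigma}v_n^{3/2}\Bigm|\F_N\Bigr]\le CN^{-1/2}.
\end{equation}
The first cause of stopping has probability at most $CJ^2/N$, since $(v_n)$ is a nonnegative supermartingale. The second has probability at most $CN^{-1/2}$, by~\eqref{eq:sumv} and the bound $\Prob(|\Theta_n|>1/2\,|\,\F_n)\le Cv_n^2$.

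For the third, Taylor's formula and $\max_j|X^j_n-m^J_n|\le\sqrt{Jv_n}$ give
\[
K^J_n=P^J_nDG(m^J_n)^T+O\bigl(\sqrt J\,v_n^{3/2}\bigr),\qquad \langle G(X_n)\rangle=G(m^J_n)+O(v_n).
\]
Consequently,
\[
m^J_{n+1}=m^J_n-P^J_n\nabla\Phi(m^J_n)+O\bigl(\sqrt J\,v_n^{3/2}\bigr)+K^J_n\langle\xi_n\rangle.
\]
Since $P^J_n\ge0$, this implies
\[
\Psi(m^J_{n+1})\le\Psi(m^J_n)+\nabla\Phi(m^J_n)\cdot K^J_n\langle\xi_n\rangle+C\sqrt J\,v_n^{3/2}\bigl(1+|\langle\xi_n\rangle|^2\bigr).
\]
By~\eqref{eq:sumv} and Doob's inequality, the supremum of $\Psi(m^J_n)-\Psi(m^J_N)$ over $N\le n\le\sigma$ has conditional expectation at most $C\sqrt JN^{-1/4}$. It exceeds $1/J$ with probability at most $CJ^{3/2}N^{-1/4}$. As $M\ge12$, we have shown that
\begin{equation}\label{eq:sigma}
\Prob(\sigma<\infty\,|\,\F_N)\le C/J.
\end{equation}
On $\{\sigma=\infty\}$ we have $\sup_{n\ge N}|X^1_n-u_*|\le C\eta$. By~\eqref{eq:rate} and~\eqref{eq:regular},
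\[
\Bigl\|\sup_{n\ge N}|\bX^1_n-u_*|\Bigr\|_4\le CN^{-\kappa_0}+C\Bigl(\sum_{n\ge N}n^{-2}\Bigr)^{1/4}\le CJ^{-1/2}.
\]
Combining these facts with~\eqref{eq:early} and~\eqref{eq:eta} bounds the first term of~\eqref{eq:MC}.

\paragraph{Step 5. The rescaled covariance.}
The matrix $\Sigma_n=nP^J_n$ keeps fluctuating, and we must show that it recovers from arbitrarily large deviations. For a positive definite $\Sigma$, put
\[
\alpha=\tfrac1d\tr\Sigma,\qquad \beta=\tfrac1d\tr\Sigma^{-1},\qquad q=\alpha\beta-1,\qquad s=\alpha+\beta-2,\qquad \Ly=q+s=(\alpha+1)(\beta+1)-4.
\]
Both $q$ and $s$ are nonnegative, and $1\wedge|\Sigma-I|\le C\sqrt{\Ly}$. On symmetric matrices with $|T|\le3/4$, the function $T\mapsto\Ly(\Sigma^{1/2}(I+T)\Sigma^{1/2})$ has second derivatives bounded by $C(1+\Ly)$. Its gradient at $T=0$ is
\[
\Gamma=\tfrac1d\bigl((\beta+1)\Sigma-(\alpha+1)\Sigma^{-1}\bigr),\qquad\text{and}\qquad|\Gamma|\le C\bigl(\sqrt\Ly+\Ly\bigr).
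\]
Using $\frac1d\tr\Sigma^2\ge\alpha^2$, we find
\begin{equation}\label{eq:drift}
\tr\bigl(\Gamma(I-\Sigma)\bigr)\le(\beta+1)(\alpha-\alpha^2)+(\alpha+1)(1-\beta)=-\alpha q-s-(\alpha-1)^2\le-\tfrac13(1+\alpha)\Ly.
\end{equation}
To see the last inequality, note that $\alpha s=(\alpha-1)^2+q$. Hence $(1+\alpha)\Ly=2q+\alpha q+s+(\alpha-1)^2$. Moreover, $q\le\alpha q$ if $\alpha\ge1$, and $q\le\alpha s\le s$ otherwise.

Now take $\Sigma=\Sigma_n$ with $N\le n<\sigma$, write $\Ly_n=\Ly(\Sigma_n)$, and let $h=(1+\alpha)/n\le CJ^{-2}$. By~\eqref{eq:Theta}, we have $\Sigma_{n+1}=\Sigma^{1/2}(I+T)\Sigma^{1/2}$ with
\[
T=\frac In+\Bigl(1+\frac1n\Bigr)\Theta_n=\frac{I-\Sigma}n+O(\eta h)+\noise\bigl(\sqrt{h/J}\bigr).
\]
For a large enough constant $C$,
\[
\Ly_{n+1}\one_{\sigma>n+1}\le\Ly_n+\tr(\Gamma T)+C(1+\Ly_n)|T|^2.
\]
Indeed, if $|\Theta_n|\le1/2$, this follows from Taylor's formula. Otherwise the left-hand side vanishes and $|T|\ge1/4$, so that the right-hand side is nonnegative. We take conditional expectations and use~\eqref{eq:drift}, Young's inequality and $1\le1+\alpha\le4+\Ly_n$. For large $J$, this gives
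\begin{align*}
\E[\Ly_{n+1}\one_{\sigma>n+1}|\F_n]
&\le\Ly_n-h\Bigl(\tfrac13\Ly_n-C\eta\bigl(\sqrt{\Ly_n}+\Ly_n\bigr)-\tfrac CJ(1+\Ly_n)\Bigr)\\
&\le\Ly_n-h\bigl(\tfrac14\Ly_n-C\eta^2\bigr)\le\Bigl(1-\frac1{5n}\Bigr)\Ly_n+\frac{C\eta^2}n.
\end{align*}
Since $\Ly_N\le C\eta^2$, induction shows that $\E[\Ly_n\one_{\sigma>n}|\F_N]\le C\eta^2$ for all $n\ge N$.

Finally, $nV_n=HH^T+O(n^{-\kappa_0})$ by~\eqref{eq:stats} and~\eqref{eq:rate}. Comparing with~\eqref{eq:Theta}, we obtain $1\wedge\Err^J_n\le C(\sqrt{\Ly_n}+\eta)$ for $N\le n<\sigma$. Together with~\eqref{eq:early}, \eqref{eq:eta} and~\eqref{eq:sigma}, this bounds the second term of~\eqref{eq:MC}. \qed

\section{Proofs of Proposition~\ref{prop:regular} and Theorem~\ref{thm:criterion}: The chord flow criterion}

\subsection{Proof of Proposition~\ref{prop:regular}}

\paragraph{Case (i).}
Start the clock at $n_0=\lceil\varepsilon^{-2}\rceil$, which does not affect~\eqref{eq:regular}. Then $c_0$ can be chosen independently of $\varepsilon\le1$, and $\|e_{n_0}\|_p\le C_pn_0^{-1/2}$. We choose a small $\eta>0$ below, and show by induction that $\ell_n\le\eta$ for all $n$, provided that $n_0$ is large. At the initial time, $\ell_{n_0}\le C/n_0$ by~\eqref{eq:defect}.

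Assume that $\ell_i\le\eta$ for $n_0\le i\le n$, so that $\theta_i\le2\sqrt\eta$. As long as $m_i$ lies in the basin, \eqref{eq:descent} gives $\phi_{i+1}\le\max\{\phi_{n_0},C\eta\}$. For small $\eta$, this level is strictly below the value of $\Phi-\Phi(u_*)$ on the boundary of the basin. The steps of $m_i$ are $O(1/n_0)$, so $m_i$ cannot leave the basin. Iterating~\eqref{eq:descent} gives $\phi_i\le C(n_0/i)^c+C\eta$. Summing the second relation in~\eqref{eq:GN} and then using the third, we deduce that
\[
\delta_i\le C(n_0/i)^{c/2}+C\sqrt\eta,\qquad n_0\le i\le n.
\]
Fix $\eta$ and an integer $T$, both independent of $n_0$, such that this bound is at most $\delta_*$ for $i\ge Tn_0$. Apply Lemma~\ref{lem:chord}(a) up to time $Tn_0$ and Lemma~\ref{lem:chord}(b) afterwards. This gives
\[
\|e_{n+1}\|_p\le C_pn_0^{-1/2}\Bigl(\frac{n_0}{n+1}\Bigr)^\beta\le C_p(n+1)^{-\beta},
\]
with $C_p$ independent of $n$ and $n_0$. By Lemma~\ref{lem:improve}, $\ell_{n+1}\le Cn_0^{-\beta}\le\eta$ for large $n_0$, which closes the induction. The same lemma now gives regular collapse, and Lemma~\ref{lem:GN} gives $m_n\to u_*$.

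\paragraph{Reduction of cases (ii) and (iii).}
It is enough to find $\gamma\in(0,1)$ such that, for all large $n$,
\begin{equation}\label{eq:monotone}
\langle v,\,nK_nDG(u)v\rangle\ge\gamma|v|^2\qquad\text{for all }u,v.
\end{equation}
Indeed, the map $e\mapsto e-K_n(G(m_n+e)-G(m_n))$ then has Lipschitz constant at most $1-\gamma/(2n)$, and it fixes the origin. Since $\zeta_n=K_n\xi_n+O(n^{-2})$, equation~\eqref{eq:dev} and Lemma~\ref{lem:linear}(a) give
\[
\|e_{n+1}\|_p^2\le\Bigl(1-\frac\gamma{2n}\Bigr)\|e_n\|_p^2+\frac{C_p}{n^2}.
\]
Thus $\|e_n\|_p\le C_pn^{-\gamma/4}$, and Lemmas~\ref{lem:improve} and~\ref{lem:GN} give the conclusions.

\paragraph{Case (iii).}
We have $U_n^T=\frac12\E[(X-X')(G(X)-G(X'))]$ for independent $X,X'$ of law $\brho_n$. Hence $A_n$ is an average of values of $G'$. In particular $A_n$ is bounded, so $P_n\ge c/n$ by~\eqref{eq:precision}. Since $K_n=P_nA_n^T+O(n^{-2})$, inequality~\eqref{eq:monotone} follows.

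\paragraph{Case (ii).}
The matrix $H_0$ is injective because $DG$ is, so we may assume that $H_0^TH_0=I$. Then $G_1(u)=G(u)-H_0u$ is $\eta$-Lipschitz with $\eta=1/(6\sqrt d)$. Put $\pi_n=\tr P_n$. From $\tr(U_nH_0)\ge(1-\eta)\pi_n$ we get $|U_n|_F^2\ge(1-\eta)^2\pi_n^2/d$. Since $\pi_{n+1}=\pi_n-(1+o(1))|U_n|_F^2$, it follows that $\limsup n\pi_n\le d/(1-\eta)^2$. Therefore
\[
n\bigl|(A_n-H_0)P_n^{1/2}\bigr|^2\le n\tr\Cov\bigl(G_1(\bX_n)\bigr)\le\eta^2n\pi_n\le\tfrac1{25}+o(1).
\]
For a unit vector $v$, let $x_n=v^T(nP_n)^{-1}v$. By~\eqref{eq:precision} and $R_n\to0$,
\[
x_{n+1}-x_n=\frac{(1+o(1))|A_nv|^2-x_n}{n+1},\qquad \bigl||A_nv|-1\bigr|\le\bigl(\tfrac15+o(1)\bigr)\sqrt{x_n}.
\]
The numerator is $O(1+x_n)$. For each $\epsilon>0$ and large $n$, it is at most $-c_\epsilon$ when $\sqrt{x_n}\ge\frac54+\epsilon$, and at least $c_\epsilon$ when $\sqrt{x_n}\le\frac56-\epsilon$, for some $c_\epsilon>0$. So $(\sqrt{x_n})$ is bounded, with all limit points in $[\frac56,\frac54]$. The spectrum of $nP_n$ thus accumulates in $[\frac{16}{25},\frac{36}{25}]$, and
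\[
|nK_n-H_0^T|\le|nP_n-I|+n\bigl|P_n(A_n-H_0)^T\bigr|+o(1)\le\tfrac{11}{25}+\tfrac6{25}+o(1).
\]
As $(1-\eta)-\frac{17}{25}(1+\eta)\ge\frac1{25}$, we obtain~\eqref{eq:monotone}. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

\paragraph{Step 1. If $\ell_n\not\to0$, then~\eqref{eq:fail} holds.}
Since $u=\Lambda G(u)$,
\[
\mathcal D(\mu)=\tr\Bigl[\bigl(I-DG(m(\mu))\Lambda\bigr)V(\mu)\bigl(I-DG(m(\mu))\Lambda\bigr)^T\Bigr].
\]
The map $DG$ is bounded and Lipschitz, and $n|V_n|\le C$. Hence $|\ell_n-n\mathcal D(\mu^J_n)|\le C\Err^J_n$, with $C$ independent of $J$ and $n$. By~\eqref{eq:defect}, $\mathcal D(\mu^J_n)\le CJv_n^2$. By~\eqref{eq:supermart}, for $n\ge2$ we have $v_n\le4/(\lambda n)$ with probability at least $1/2$. On that event
\[
C\Err^J_n\ge\ell_n-CJ/n.
\]
Letting $n\to\infty$ at fixed $J$, along a sequence realizing $\limsup\ell_n$, proves~\eqref{eq:fail}.

\paragraph{Step 2. Proof of (a).}
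By Step~1 we may suppose that $\ell_n\to0$. Then $\delta_n\to0$ by Lemma~\ref{lem:GN}(b). Lemmas~\ref{lem:chord}(b) and~\ref{lem:improve} give regular collapse, and Theorem~\ref{thm:chaos} gives~\eqref{eq:MC}. The assertion on concentrated laws is Proposition~\ref{prop:regular}(i).

\paragraph{Step 3. Proof of (b).}
Let $\mathcal O$ be a trap with parameters $s,r$, and let $r_0=\mathrm{dist}(0,\mathcal O)>0$. Suppose for contradiction that $\ell_n\to0$, so that again $\delta_n\to0$. Take $n_1$ large and define $n_{l+1}=\lceil\exp(s)n_l\rceil$. We have $|\log(n_{l+1}/n_l)-s|\le1/n_l$ and $W_{n_l}\le2W_{n_1}$. Lemma~\ref{lem:chord}(a) therefore gives
\[
\bigl|e_{n_{l+1}}-\varphi_s(e_{n_l})\bigr|\le\frac r2|e_{n_l}|+CW_{n_1}\qquad\text{for all }l.
\]
For large $n_1$, the event $\{CW_{n_1}<rr_0/2\}$ has positive probability. It is independent of $\{e_{n_1}\in\mathcal O\}$, which also has positive probability because $K_{n_1-1}$ has rank $d$. On the intersection of these events, $e_{n_l}\in\mathcal O$ for all $l$, by induction. This contradicts $P_n\to0$. Thus $\ell_n\not\to0$, and Step~1 applies. \qed

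\section{Proof of Theorem~\ref{thm:scalar}: The mean-field dynamics misses the minimizer}\label{sec:scalar}

\paragraph{Finite ensembles.}
In this paragraph constants may depend on $J$. We use the Robbins--Siegmund theorem~\cite{RS}: if nonnegative adapted sequences satisfy $\E[x_{n+1}|\F_n]\le(1+\alpha_n)x_n+\beta_n-\gamma_n$, then almost surely on $\{\sum(\alpha_n+\beta_n)<\infty\}$, the sequence $x_n$ converges and $\sum\gamma_n<\infty$.

By~\eqref{eq:supermart}, $\E[\sqrt{v_{n+1}}|\F_n]\le\sqrt{v_n}-c\min\{v_n^{3/2},v_n^{1/2}\}$. Hence $\sum v_n^{3/2}<\infty$ almost surely, and in particular $v_n\to0$. Taylor's formula gives
\[
m^J_{n+1}=m^J_n-v_n\Phi'(m^J_n)+O\bigl((v_n^{3/2}+v_n^2)(1+|m^J_n|)\bigr)+K^J_n\langle\xi_n\rangle.
\]
Under Assumption~\ref{ass:global}, the quantity $x_n=\Phi(m^J_n)-\Phi(u_*)$ is comparable to $|m^J_n-u_*|^2$, and
\[
\E[x_{n+1}|\F_n]\le x_n-cv_nx_n+C\bigl(v_n^{3/2}+v_n^4\bigr)(1+x_n).
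\]
So $x_n$ converges and $\sum v_nx_n<\infty$, almost surely. It remains to show that $\sum v_n=\infty$ on $\{v_1>0\}$.

If $v_n>0$, then $K^J_n\ne0$, and the Gaussian perturbations ensure that $v_{n+1}>0$ almost surely. Expanding the square in the definition of $v_{n+1}$ gives
\[
\frac{v_{n+1}}{v_n}=1+M_n+O\Bigl(v_n\bigl(1+v_n+\langle|\xi_n|^2\rangle\bigr)\Bigr),\qquad M_n=\frac2{v_n}\bigl\langle(X_n-m^J_n)K^J_n\xi_n\bigr\rangle=\noise(\sqrt{v_n}).
\]
Almost surely on $\{\sum v_n<\infty\}$, the series $\sum M_n$ and $\sum M_n^2$ converge, and the remainders are absolutely summable. The product of the positive ratios $v_{n+1}/v_n$ then has a positive limit, which contradicts $v_n\to0$. This proves~(a).

\paragraph{The mean-field dynamics.}
We know that $P_n\to0$ from Lemma~\ref{lem:info}. Suppose that $m_n\to u_*$. Write
\[
K_n=P_n\bigl((\alpha_n,1)+o(1)\bigr),\qquad \alpha_n=\Cov\bigl(\bX_n,g(\bX_n)\bigr)/P_n,
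\]
and note that $\alpha_n$ is bounded. Let $\varrho=y_1-g(u_*)\ne0$ and $b_n=(m_n-u_*)/\varrho$. Since $g'(u_*)\varrho+y_2-u_*=0$, the update of the mean reads
\begin{equation}\label{eq:bn}
b_{n+1}-b_n=P_n\bigl(\alpha_n-g'(u_*)+o(1)\bigr).
\end{equation}
Set $q(e)=g(u_*+e)-g(u_*)$ and $h(e)=e+g'(u_*)q(e)$. Using~\eqref{eq:bn} to eliminate $\alpha_n$ from~\eqref{eq:dev}, we obtain
\[
e_{n+1}-e_n=-P_n\bigl(h(e_n)+o(1)|e_n|\bigr)-(b_{n+1}-b_n)q(e_n)+\zeta_n,
\]
where the $o(1)$ is uniform in $e_n$.

By~\eqref{eq:obtuse}, and after reflecting $u$ if necessary, there is $\hat e>0$ with $h(\hat e)<0$. We also have $|b_{n+1}-b_n|\le CP_n$. By continuity of $h$ and $q$, there is thus $r>0$ such that, for all large $n$,
\begin{equation}\label{eq:barrier}
e_n\in[\hat e,\hat e+r]\quad\Longrightarrow\quad e_{n+1}-e_n\ge\zeta_n-(b_{n+1}-b_n)q(\hat e).
\end{equation}
Take $n_1$ large, so that in particular $|b_nq(\hat e)|\le r/16$ for $n\ge n_1$. As in the previous section, the event
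\[
\{e_{n_1}>\hat e+r\}\cap\{W_{n_1}\le r/16\}
\]
has positive probability. On this event, the sum of the right-hand sides of~\eqref{eq:barrier} over any time interval after $n_1$ is at most $r/4$ in absolute value.

We claim that $e_n\ge\hat e$ for all $n\ge n_1$ on this event. Otherwise, let $n'$ be the first time after $n_1$ with $e_{n'}<\hat e$, and let $n<n'$ be the last time with $e_n>\hat e+r$. By~\eqref{eq:dev},
\[
e_{n+1}\ge(1-C/n)e_n-r/8\ge\hat e+r/2.
\]
For $n<i<n'$ the implication~\eqref{eq:barrier} applies, so $e_{n'}\ge e_{n+1}-r/4>\hat e$. This is absurd, and the claim follows. But the claim contradicts $P_n\to0$, which proves~(b).

Finally, $\bX^1_n-m_n\to0$ in $L^2$. By~(a), for every $J\ge2$,
\[
\limsup_{n\to\infty}\E\bigl[1\wedge|X^1_n-\bX^1_n|\bigr]\ge\Prob(X^1_1\ne X^2_1)\,\limsup_{n\to\infty}\bigl(1\wedge|m_n-u_*|\bigr).
\]
The right-hand side is positive by~(b), and it does not depend on $J$. \qed

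\section{Proofs of the auxiliary results}\label{sec:auxproofs}

\subsection{The mean-field dynamics}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Taking covariances in~\eqref{eq:mf} gives the first identity in~\eqref{eq:precision}. Suppose that $P_n$ is invertible. Then $U_n=P_nA_n^T$ and $V_n=A_nP_nA_n^T+R_n$, so the update is a linear Kalman update with observation matrix $A_n$ and noise covariance $I+R_n$. The Woodbury formula gives the second identity in~\eqref{eq:precision}, together with
\[
K_n=P_{n+1}A_n^T(I+R_n)^{-1},\qquad I-K_nA_n=P_{n+1}P_n^{-1}.
\]
Since $e_{n+1}=(I-K_nA_n)e_n+K_n(\xi_n-r_n)$, we obtain~\eqref{eq:infoparticle}.

By~\eqref{eq:standing}, $\Lambda A_n=I$ and $\Lambda R_n=0$. Therefore $\Lambda(I+R_n)^{-1/2}A_n=I$. It follows that $K_n$ has rank $d$ and that $A_n^T(I+R_n)^{-1}A_n\ge\lambda I$. Hence $P_n^{-1}\ge\min\{c_0,\lambda\}\,nI$. As $G$ is Lipschitz, $|U|+|V|+|K|\le C\tr P$ for every measure, which gives the remaining bounds.
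\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:GN}]
Let $L=\sup|DG|$. By~\eqref{eq:defect}, $A_i^TA_i\le2L^2I+2(\ell_i/i)P_i^{-1}$. If $\ell_i\le1/4$, then~\eqref{eq:precision} gives
\[
|P_{i+1}^{-1}|\le\Bigl(1+\frac1{2i}\Bigr)|P_i^{-1}|+2L^2.
\]
By induction, $|P_n^{-1}|\le\max\{c_0^{-1},4L^2\}\,n$. Now~\eqref{eq:defect} yields $|A_n-H_n|\le C\sqrt{\ell_n}$ and $|R_n|\le1/n$, and~\eqref{eq:GN} follows. Since $\E G(\bX_n)=G(m_n)+O(1/n)$,
\[
m_{n+1}=m_n-P_n\nabla\Phi(m_n)+O\bigl(\theta_n(1+|m_n|)/n\bigr).
\]
On a basin, and on all of $\R^d$ under Assumption~\ref{ass:global}, the functions $|\nabla\Phi|^2$, $\Phi-\Phi(u_*)$ and $|u-u_*|^2$ are comparable. With $x=|m_n-u_*|$, Taylor's formula gives
\[
\phi_{n+1}\le\phi_n-\frac{cx^2}n+\frac{C\theta_nx(1+x)}n+\frac{C\bigl(x^2+\theta_n^2(1+x)^2\bigr)}{n^2}.
\]
This implies~\eqref{eq:descent} when $\theta_n$ is small, and proves~(a).

For~(b), restart the clock at a time after which $\ell_n\le1/4$. Then $\phi_n\to0$ by~\eqref{eq:descent}. Summing the second relation in~\eqref{eq:GN} gives $(nP_n)^{-1}\to H^TH$, and the third gives $nK_n\to H^+$.

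For~(c), regular collapse and~\eqref{eq:defect} give $\theta_n\le Cn^{-1/2}$. If $m_n\to u_*$, then $m_n$ eventually stays in a basin, and~\eqref{eq:descent} gives $\phi_n\le Cn^{-c}$. The same summation proves~\eqref{eq:rate} with $\kappa_0=c/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
The $\zeta_n$ are independent Gaussian vectors whose means and covariances are $O(n^{-2})$. The bound on $W_n$ thus follows from Doob's inequality. The first bound in~(a) follows by summing~\eqref{eq:dev} and using the discrete Gr\"onwall lemma, since $|K_i|\le C/i$ and $\sum_{n\le i<Tn}1/i\le1+\log T$.

For the second bound, boundedness of $DG$ and $D^2G$ gives
\[
\bigl|iK_i\bigl(G(m_i+e)-G(m_i)\bigr)-f(e)\bigr|\le C\delta_i|e|\qquad\text{for all }e.
\]
The function $f$ is Lipschitz and $f(0)=0$. Hence $\tilde e_i=\varphi_{\log(i/n)}(e_n)$ satisfies $|\tilde e_i|\le C_T|e_n|$ and $\tilde e_{i+1}=\tilde e_i-f(\tilde e_i)/i+O(|\tilde e_i|/i^2)$. Subtracting this from~\eqref{eq:dev} and summing,
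\[
|e_i-\tilde e_i|\le W_n+C_T\delta|e_n|+C\sum_{n\le l<i}\frac{|e_l-\tilde e_l|}l.
\]
Gr\"onwall's lemma completes the proof of~(a).

For~(b), choose an integer $T\ge16$ with $|\varphi_{\log T}(e)|\le|e|/4$ for all $e$, and then $\delta_*\le1$ with $C_T\delta_*\le1/4$. As long as $T^{l+1}n\le n'$, the numbers $x_l=\|e_{T^ln}\|_p$ satisfy
\[
x_{l+1}\le\tfrac12x_l+C_p4^{-l}n^{-1/2}.
\]
Thus $x_l\le C_p2^{-l}(x_0+n^{-1/2})$. The first bound in~(a) handles the last, incomplete interval. This proves~(b) with $\beta=\log2/\log T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
Take $p\ge\max\{4,2/\beta\}$ and split according to whether $|e_n|^2\le n^{-\beta}$. Using $\E|e_n|^2\le C/n$,
\[
\E|e_n|^4\le n^{-\beta}\E|e_n|^2+n^{\beta(p-4)/2}\E|e_n|^p\le Cn^{-1-\beta}.
\]
By~\eqref{eq:defect}, $\ell_n\le Cn^{-\beta}$.

If the hypothesis holds at all times, then $|A_n-H_n|\le Cn^{-\beta/2}$ by Lemma~\ref{lem:GN}(a), applied from a late enough time. Since $|r_n|\le|A_n-H_n||e_n|+C|e_n|^2+C/n$, we get $\|r_n\|_p\le C_pn^{-3\beta/2}$. Summing~\eqref{eq:infoparticle} gives
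\[
\|e_n\|_p\le\frac{C_p}n\Bigl(\sqrt n+\sum_{i<n}i^{-3\beta/2}\Bigr)\le C_pn^{-\min\{1/2,\,3\beta/2\}}.
\]
After finitely many repetitions the exponent is $1/2$.
\end{proof}

\subsection{The particle system}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
The first bound was noted in the proof of Lemma~\ref{lem:info}. We drop the indices $J$ and $n$ from the statistics, and let $\tilde e^j$ be the deviation of $X^j_n-KG(X^j_n)$ from its empirical mean. Then $\langle\tilde e\tilde e^T\rangle=P-UK^T-KK^T\le P$, and
\[
P^J_{n+1}=P-UK^T-\tfrac1JKK^T+\langle\tilde e\,\xi_n^T\rangle K^T+K\langle\xi_n\tilde e^T\rangle+K\,\Xi\,K^T.
\]
Here $\Xi$ is the empirical covariance of the $\xi^j_n$ minus $(1-1/J)I$. The last three terms have conditional mean zero. If $P$ is invertible, then $\Xi$ and $P^{-1/2}\langle\tilde e\,\xi_n^T\rangle$ are $\noise(J^{-1/2})$, and $|P^{-1/2}K|\le C\sqrt{v_n}$ by~\eqref{eq:CS}. This proves~\eqref{eq:covJ}.

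For $t\in\R$, completing the square gives
\[
(1-t)^2P+t^2\Lambda\Lambda^T=P-UK^T+(t\Lambda-K)(I+V)(t\Lambda-K)^T.
\]
Taking traces with $t=\lambda v_n/(1+\lambda v_n)$, we find that $\tr(P-UK^T)\le v_n/(1+\lambda v_n)$. This gives the first inequality in~\eqref{eq:supermart}. By Jensen's inequality, $1/\E v_{n+1}\ge1/\E v_n+\lambda$, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
In a Hilbert space,
\[
|x+M|^p\le|x|^p+p|x|^{p-2}\langle x,M\rangle+C_p\bigl(|x|^{p-2}|M|^2+|M|^p\bigr).
\]
Taking expectations and using H\"older's inequality gives $\E|x+M|^p\le(\|x\|_p^2+C_p'\|M\|_p^2)^{p/2}$, which is~(a).

For~(b), let $\tilde x_n$ solve the recursion with $\tilde x_1=x_1$ and with $h_n,M_n$ multiplied by $\one_{\tau>n}$. Then $\tilde x_n=x_n$ on $\{\tau\ge n\}$. Since $|\prod_{i<l<n}(I-L/l)|\le C(i/n)^\gamma$, variation of constants and~(a) give
\[
\|\tilde x_n\|_p\le C\varepsilon n^{-\gamma}+C\varepsilon\sum_{i<n}(i/n)^\gamma i^{\alpha-1}+C\varepsilon\Bigl(\sum_{i<n}(i/n)^{2\gamma}i^{2\alpha-1}\Bigr)^{1/2}\le C\varepsilon n^\alpha.\qedhere
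\]
\end{proof}

\section{An explicit illustration}\label{sec:example}

Consider the scalar problem
\[
G(u)=\bigl(2\sqrt{1+u^2},\,u\bigr),\qquad y=(0,b).
\]
The objective $\Phi(u)=2(1+u^2)+\frac12(u-b)^2$ is quadratic, with minimizer $u_*=b/5$. Both~\eqref{eq:standing} and Assumption~\ref{ass:global} hold, and $g(u)=2\sqrt{1+u^2}$ never equals $y_1=0$. The secant slopes of $g$ from $u_*$ have infimum $-2$ and supremum $2$, so
\[
\inf_{u\ne u_*}\Bigl(1+g'(u_*)\frac{g(u)-g(u_*)}{u-u_*}\Bigr)=1-\frac{4|u_*|}{\sqrt{1+u_*^2}}.
\]
This quantity changes sign at $|b|=\sqrt{5/3}$. For Gaussian initial laws, our results give the following picture.
\begin{itemize}
\item If $|b|<\sqrt{5/3}$, then~\eqref{eq:MC} holds for every initial mean and every small enough initial variance.
\item If $|b|>\sqrt{5/3}$, then every ensemble with $J\ge2$ converges almost surely to $b/5$. The mean-field law does not converge to $\delta_{b/5}$, whatever the initial mean and the positive initial variance.
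\end{itemize}
The linear map $u\mapsto(2u,u)$ defines the same objective up to a constant, and by Proposition~\ref{prop:regular}(ii) it satisfies~\eqref{eq:MC} for all $b$ and all initial laws. Whether the mean-field limit is uniform in time therefore cannot be decided from $\nabla\Phi$ alone.

\end{document}
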